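\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\def\Z{{\mathbb Z}}\def\N{{\mathbb N}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\KK{{\mathbb K}}\def\T{{\mathcal T}_{\rm loc}}
\def\x{{\boldsymbol x}}\def\z{{\boldsymbol z}}\def\w{{\boldsymbol w}}
\def\bu{{\boldsymbol u}}\def\ba{{\boldsymbol a}}\def\bb{{\boldsymbol b}}
\def\bw{{\boldsymbol\omega}}\def\be{{\boldsymbol\epsilon}}
\def\p{{\mathfrak p}}\def\q{{\mathfrak q}}\def\m{{\mathfrak m}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
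\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Semi}{Semi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Irreducibility criterion for algebroid varieties]{Irreducibility criterion for algebroid varieties of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend Shibuta's irreducibility criterion for algebroid curves to a necessary and sufficient criterion in every dimension, over an algebraically closed field of any characteristic.
An unmixed ideal of dimension $d$ in a power series ring is prime if and only if its weighted local tropical variety becomes indecomposable after $d$ suitable variables are adjoined. The number $d$ is optimal.
We also prove that every irreducible algebroid variety has a finite birational hypersurface model satisfying the Eisenstein--Dumas--Gao criterion, and that the components of any algebroid variety, with their multiplicities, can be read off from one Newton polyhedron.
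\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We write $k$ for an arbitrary field and $K$ for an algebraically closed one, with no restriction on the characteristic.
An {\it algebroid variety} of dimension $d\ge1$ over $k$ is a ring $A=k\ps{\x}/I$, where $\x=(x_1,\dots,x_r)$ and $I$ is unmixed of dimension $d$.
It is {\it irreducible} if $I$ is prime.
We denote its maximal ideal by $\m$, and the set of positive real numbers by $\R_+$.
Our aim is to characterize irreducibility by polyhedral data.

For $d=1$, Shibuta \cite{Sh} considered the local tropical variety $\T(I)$, formed by the weights $\w$ for which $\initial_\w(I)$ contains no monomial, and the vector $\bw(I)=(\dim_kA/x_iA)_i$.
He proved that $I$ is prime if $\bw(I)$ is a tropism, that is, a primitive integer vector of $\T(I)$. More generally, the tropisms describe the prime decomposition of $I$ if their sum is $\bw(I)$ (\cite{Sh} Theorem 3.7).
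Over $K$, his algorithm adjoins variables to a one-dimensional prime ideal until the first condition holds.
See \cite{Ab} for plane curves, and \cite{GT}, \cite{FGM} for related re-embeddings of curves.

In higher dimension, there are complete criteria for quasi-ordinary hypersurfaces (\cite{As}, \cite{GG}), and necessary conditions for series with special Newton polyhedra (\cite{RS}).
There is also a classical sufficient condition: a polynomial or series is irreducible if its Newton polyhedron is not a Minkowski sum (Ostrowski \cite{Os}, Lipkovski \cite{Lk}).
Gao \cite{Gao} observed that this applies to pyramids whose edges at the apex have coprime lattice lengths, which generalizes the criterion of Eisenstein and Dumas \cite{Du}.
For a tropical form of this sufficient condition, see \cite{Sc}.
We show that these conditions become necessary once the functions on the variety are suitably chosen.

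In Section 2, we recall how $\T(I)\cap\R_+^r$ becomes a balanced weighted fan $\Trop(I)$. It is {\it indecomposable} if it is not a sum of two non-zero balanced fans with non-negative integer weights.
For $d=1$ this says exactly that $\bw(I)$ is a tropism (Remark \ref{curves}).
Whenever $\Trop(I)$ is used, we assume that no variable is a zero divisor of $A$. This costs nothing: variables in $I$ can be deleted, and any other zero divisor shows that $I$ is not prime.

For a system of parameters $\z=(z_1,\dots,z_d)$ of $A$ and $f\in\m$, let $F_{\z,f}\in k\ps{\z}[y]$ be the characteristic polynomial of $f$, and $\Delta(F_{\z,f})\subset\R^{d+1}$ its Newton polyhedron.
We call $\z$ {\it transversal} if the curve $A_{\rm red}/\langle z_2,\dots,z_d\rangle$ is generically reduced. Over $K$ such systems exist by Lemma \ref{transversal}.

\begin{MainTheorem}[Theorem \ref{criterion}, Proposition \ref{sharp}]\label{A}
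Let $I\subset K\ps{\x}$ be an unmixed ideal of dimension $d\ge1$. The following are equivalent.
\begin{enumerate}
\item $I$ is prime.
\item There are non-zero-divisors $f_1,\dots,f_d\in\m$ such that $\Trop(J)$ is indecomposable, where $J=\langle I,x_{r+1}-f_1,\dots,x_{r+d}-f_d\rangle$.
\item For every transversal $\z$, there is $f\in\m$ such that $\Delta(F_{\z,f})$ is indecomposable.
\end{enumerate}
For each $d$, the number of new variables in $(2)$ cannot be lowered. If a change of coordinates is allowed first, one new variable suffices.
\end{MainTheorem}

The substance of the theorem is that (1) implies (2) and (3). For a curve, this comes from the fact that the value-semigroup contains all large integers.
In Section 3, we attach a value-semigroup in $\Z^s$ to an irreducible algebroid variety, and prove that it contains all lattice points of a half-space. Theorem \ref{A} is deduced in Section 4.

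In Section 5, we choose $\z$ as well as $f$. Then a single family of pyramids suffices, and we also obtain a decomposition theorem with no hypothesis on $I$ beyond unmixedness.

\begin{MainTheorem}[Theorem \ref{dumas}]\label{B}
Let $I\subset K\ps{\x}$ be an unmixed ideal of dimension $d$, with associated primes $\p_1,\dots,\p_l$. Let $\ell_j$ be the length of $A_{\p_j}$.
\begin{enumerate}
\item Let $d\ge2$. Then $I$ is prime if and only if there are $\z$ and $f$ such that $F_{\z,f}$ has the same Newton polyhedron as
\[
y^n+z_1^a+z_2^b+(z_1z_2)^n+z_3^n+\dots+z_d^n
\]
for some positive integers with $\gcd(n,a,b)=1$.
\item Let $d\ge1$. There are $\z$ and $f$ such that $\Delta(F_{\z,f})$ has only one decomposition into indecomposable Newton polyhedra. It is $\sum_j\ell_j\Delta(F_j)$, where $F_j$ is the characteristic polynomial of $f$ on $A/\p_j$, and the $\Delta(F_j)$ are distinct.
\end{enumerate}
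\end{MainTheorem}

The field must be algebraically closed here, as in the algorithm of \cite{Sh}. Indeed, the polyhedral data are unchanged by field extension, while $x_1^2+x_2^2$ is irreducible over $\R$ and reducible over $\mathbb C$.

\section{Newton polyhedra and local tropical varieties}
In this section the ground field is $k$. We keep the notation $\p_j$, $\ell_j$, and put $A_j=A/\p_j$.
For $\w\in\R_+^r$, we write $\ord_\w(f)$ for the least $\w$-degree of a term of $f$, and $\initial_\w(f)$ for the sum of the terms of that degree. We set $\initial_\w(I)=\langle\initial_\w(f)\mid f\in I\rangle$.
The {\it rank} of $\w$ is the rank of the group $\Gamma_\w=\sum\Z w_i$. A vector $\bu\in\R_+^d$ is {\it generic} if it has rank $d$.

\subsection{Newton polyhedra}
\begin{Definition}
The {\it Newton polyhedron} $\Delta(F)$ of a non-zero power series $F$ in $m$ variables is the sum of $\R^m_{\ge0}$ and the convex hull of the exponents of $F$. It is {\it trivial} if it contains $0$.
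If $\Delta=P+Q$ with Newton polyhedra $P$ and $Q$, we call $P$ a {\it summand} of $\Delta$.
A non-trivial $\Delta$ is {\it indecomposable} if $P$ or $Q$ is trivial in every such expression.
\end{Definition}

A Newton polyhedron is determined by the function $h_\Delta(\w)=\min_{\ba\in\Delta}\w\cdot\ba$ on $\R_+^m$.
This function is concave and piecewise linear with non-negative integer coefficients, and $h_{P+Q}=h_P+h_Q$.
As $h_{\Delta(F)}(\w)=\ord_\w(F)$, we have $\Delta(FG)=\Delta(F)+\Delta(G)$.

Let $\z$ be a system of parameters of $A$, and $R=k\ps{\z}$. Then $A$ is a finite torsion-free $R$-module. For $f\in\m$, we define $F_{\z,f}$ as the characteristic polynomial of multiplication by $f$ on $A\otimes_R\Frac R$.
The corresponding polynomials $F_j$ for the domains $A_j$ are Weierstrass polynomials of positive degree, and $F_{\z,f}=\prod F_j^{\ell_j}$. This gives the next lemma.

\begin{Lemma}\label{easy}
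$\Delta(F_{\z,f})=\sum_j\ell_j\Delta(F_j)$. If $\Delta(F_{\z,f})$ is indecomposable, then $I$ is prime.
\end{Lemma}

Let $\xi_1,\dots,\xi_n$ be the roots of $F=F_{\z,f}$, and let $v$ extend $\ord_\bu$ to a splitting field. By Gauss's lemma,
\begin{equation}\label{roots}
h_{\Delta(F)}(\bu,\eta)=\sum_{i=1}^n\min\{\eta,v(\xi_i)\}\qquad(\bu\in\R_+^d,\ \eta\in\R_+).
\end{equation}

\begin{Lemma}\label{summand}
Let $U\subset\R_+^d$ be an open convex cone, and $0<\phi_1<\dots<\phi_s$ continuous piecewise linear functions on $U$.
Suppose that $h_\Delta=\sum n_i\min\{\eta,\phi_i\}$ on $U\times\R_+$. If $P$ is a summand of $\Delta$, then $h_P=\sum m_i\min\{\eta,\phi_i\}$ on $U\times\R_+$, where the $m_i$ are integers, $0\le m_i\le n_i$, and the linear pieces of $m_i\phi_i$ have integer coefficients.
\end{Lemma}
\begin{proof}
Write $\Delta=P+Q$ and fix $\bu$. As functions of $\eta$, both $h_P$ and $h_Q$ are non-negative, non-decreasing and concave, with integer slopes.
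Their sum tends to $0$ with $\eta$, is eventually constant, and bends only at the $\phi_i(\bu)$. So the same is true of each of them.
This gives the formula with integers $m_i(\bu)$. They depend continuously on $\bu$, and so are constant.
Just above the graph of $\phi_i$ we have $h_P=\sum_{j\le i}m_j\phi_j+\sum_{j>i}m_j\eta$. The last assertion follows by induction on $i$.
\end{proof}

\subsection{Local tropical cycles}
\begin{Definition}
A {\it $d$-cycle} in $\R_+^r$ is a rational fan of pure dimension $d$ in $\R^r_{\ge0}$, whose maximal cones $\sigma$ meet $\R_+^r$ and carry weights $m_\sigma\in\Z_{\ge0}$, subject to the following balancing condition.
For each $(d-1)$-dimensional cone $\tau$ meeting $\R_+^r$, the vector $\sum_{\sigma\supset\tau}m_\sigma n_{\sigma/\tau}$ lies in the span of $\tau$. Here $n_{\sigma/\tau}$ is the primitive generator of $\sigma$ modulo that span.
Cycles are considered up to subdivision and deletion of cones of weight zero. A non-zero cycle is {\it indecomposable} if it is not a sum of two non-zero cycles.
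\end{Definition}

For the rest of this section, no variable is a zero divisor of $A$. We recall some facts from \cite{BT} and \cite{PS}.
The ideal $\initial_\w(I)$ is constant on the relatively open cones of a finite rational subdivision of $\R_+^r$, and $\initial_{\w+\varepsilon\w'}(I)=\initial_{\w'}(\initial_\w(I))$ for small $\varepsilon>0$.
The set $\T(I)\cap\R_+^r$ is non-empty and of pure dimension $d$ (\cite{PS} Theorem 1.2).
Near $\w$, it therefore agrees with the tropical variety of the polynomial ideal $\initial_\w(I)$. It inherits the multiplicities and the balancing condition of that variety (\cite{MS} Section 3.4; compare \cite{CPS}).
We denote the resulting non-zero $d$-cycle by $\Trop(I)$. Its weight at a point $\w$ of rank $d$ is
\[
m_I(\w)=\dim_k\bigl(k[\x^{\pm1}]/\initial_\w(I)\bigr)_0,
\]
where the subscript denotes the part of $\w$-degree zero. This number is $0$ if $\w\notin\T(I)$.

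\begin{Lemma}\label{additive}
$\Trop(I)=\sum_j\ell_j\Trop(\p_j)$. If $\Trop(I)$ is indecomposable, then $I$ is prime.
\end{Lemma}
\begin{proof}
Let $\w\in\R_+^r$ be an integer vector, and let $\mathcal A\subset A[t^{\pm1}]$ be the extended Rees algebra of the filtration induced by $\ord_\w$, so that $\mathcal A/t\mathcal A=k[\x]/\initial_\w(I)$.
The irreducible components of $\mathcal A$ are the corresponding algebras of the $A_j$, with multiplicities $\ell_j$, and $t$ is a non-zero-divisor.
By \cite{Fu} Lemma A.2.7, the $d$-dimensional algebraic cycles satisfy $[V(\initial_\w(I))]=\sum\ell_j[V(\initial_\w(\p_j))]$.
Apply this to an interior point of each $d$-dimensional cone of a common subdivision.
\end{proof}

\subsection{Projection to a hypersurface}
We need a local case of the projection formula of Sturmfels and Tevelev \cite{ST}, which we prove directly.

Let $\w\in\R_+^r$ have rank $d$. Let $S_\w\supset k\ps{\x}$ be the completion of $k[\x^{\pm1}]$ with respect to $\ord_\w$, and let $A_\w$ be its quotient by the closure of $IS_\w$.
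Choose a sublattice $\Lambda\subset\Z^r$ of rank $d$ on which $\ba\mapsto\w\cdot\ba$ is injective. The closure $\KK$ of $k[\Lambda]$ in $S_\w$ is a complete valued field with value group $\w\cdot\Lambda$. We write $v$ for the unique extension of its valuation to any finite extension field.

\begin{Lemma}\label{fibre}
The following hold.
\begin{enumerate}
\item $\dim_\KK A_\w=[\Gamma_\w:\w\cdot\Lambda]\,m_I(\w)$.
\item In each residue field of $A_\w$, we have $v(g)\ge\ord_\w(g)$ for $g\in S_\w$, and $v(x_i)=w_i$.
\item Suppose that $x_1,\dots,x_d$ is a system of parameters of $A$. Let $R=k\ps{x_1,\dots,x_d}$, $\Lambda=\Z^d\times0$, and let $\bu\in\R_+^d$ be generic.
Then $A\otimes_R\KK\cong\prod A_\w$, where $\w$ runs over the vectors of rank $d$ with $(w_1,\dots,w_d)=\bu$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The non-zero homogeneous elements of $k[\Lambda]$ are units. So $k[\x^{\pm1}]/\initial_\w(I)$ has a $k[\Lambda]$-basis of $[\Gamma_\w:\w\cdot\Lambda]\,m_I(\w)$ monomials $\beta_j$.
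The initial form of any element of the closure of $IS_\w$ lies in $\initial_\w(I)k[\x^{\pm1}]$. Hence the $\beta_j$ are $\KK$-linearly independent in $A_\w$.

There is $\varepsilon>0$ such that each of the finitely many elements $g=1$ and $g=x_i^{\pm1}\beta_j$ has an expression in $A_\w$ of the form
\[
g=\sum c_j\beta_j+g',\quad c_j\in\KK,\quad \ord_\w(c_j\beta_j)\ge\ord_\w(g),\quad\ord_\w(g')\ge\ord_\w(g)+\varepsilon .
\]
By induction, every Laurent monomial has such an expression with the same $\varepsilon$, and hence so does every $g\in S_\w$.
Iterating and passing to the limit, we may take $g'=0$.

(2) The last expression shows that $v(g)-\ord_\w(g)$ is bounded below. Replacing $g$ by its powers, we see that it is non-negative. Now take $g=x_i^{\pm1}$.

(3) The $\KK$-algebra $B=A\otimes_R\KK$ is finite. In each of its residue fields, $(v(x_i))_i$ is a vector of rank $d$ in $\R_+^r$ extending $\bu$. Let $B_\w$ be the product of the local factors for which this vector is $\w$.
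The image of $B\to A_\w$ contains the units $x_i$. Being finite-dimensional, it contains their inverses, and so it contains the $\beta_j$. By (2), we obtain a surjection $B_\w\to A_\w$.

Conversely, all eigenvalues of $x_i$ on $B_\w$ have valuation $w_i$. By the Cayley--Hamilton theorem, the coordinates of $\x^\ba$ in a fixed basis of $B_\w$ have valuation at least $\w\cdot\ba-c$, with $c$ independent of $\ba\in\Z^r$.
So there is a continuous homomorphism $S_\w\to B_\w$. By continuity it extends the natural maps on $k\ps{\x}$ and $\KK$. It therefore induces a surjection $A_\w\to B_\w$.
\end{proof}

\begin{Remark}\label{curves}
Let $d=1$. Applying Lemma \ref{fibre} to each parameter $x_i$ gives $\bw(I)=\sum m_I(\w)\,\w$, where $\w$ runs over the tropisms.
Hence $\Trop(I)$ is indecomposable if and only if $\bw(I)$ is a tropism.
\end{Remark}

\begin{Lemma}\label{horizontal}
Let $T$ be a non-zero $d$-cycle in $\R_+^r$. Suppose that, for some $\varepsilon>0$, its points satisfy
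\begin{equation}\label{bound}
w_i\ge\varepsilon\min\{w_1,\dots,w_d\}\qquad(1\le i\le r).
\end{equation}
Then the projection to the first $d$ coordinates is injective on some maximal cone of $T$.
\end{Lemma}
\begin{proof}
Suppose not. By appending further coordinates one at a time, we obtain a projection $p$ whose largest rank on a cone of $T$ is $d-1$.
Let $G$ be the fibre of $T$ over a point of rank $d-1$ in $p(T\cap\R_+^r)$. It is closed in $\R^r$, and lies in $\R_+^r$ by \eqref{bound}.
The map $p$ has rank $d-1$ on each cone meeting $G$. Thus $G$ consists of finitely many open intervals inside $d$-dimensional cones, and finitely many points inside $(d-1)$-dimensional cones.

Take a linear form $\theta$ with positive coefficients which is non-constant on each interval. It attains its minimum on $G$ at a point of a $(d-1)$-dimensional cone $\tau$.
For each $\sigma\supset\tau$, represent $n_{\sigma/\tau}$ by a vector $n_\sigma\in\ker p$. Then $\theta(n_\sigma)>0$ by minimality. But $p$ is injective on the span of $\tau$, so balancing gives $\sum m_\sigma n_\sigma=0$, a contradiction.
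\end{proof}

\begin{Proposition}\label{projection}
Suppose that $\z=(x_1,\dots,x_d)$ is a system of parameters of $A$, and let $F=F_{\z,x_{d+1}}$. If $\Delta(F)$ is indecomposable, then so is $\Trop(I)$.
\end{Proposition}
\begin{proof}
A power of each $x_i$ lies in $\langle I,\z\rangle$, so $\Trop(I)$ satisfies \eqref{bound} for some $\varepsilon$.
Suppose that $\Trop(I)=T_1+T_2$ with $T_1,T_2\ne0$, and let $\pi$ be the projection to the first $d+1$ coordinates.
By \eqref{bound}, every point of $T_i$ over $\R_+^{d+1}$ lies in $\R_+^r$. Hence the push-forward $\pi_*T_i$ is balanced in $\R_+^{d+1}$ (\cite{MS} Section 3.6). It is non-zero by Lemma \ref{horizontal}.
As $\R_+^{d+1}$ is convex, $\pi_*T_i$ is the weighted corner locus of a concave piecewise linear function $h_i$ with integer coefficients (\cite{MS} Section 3.3). Neither $h_i$ is linear.

Let $\bu$ be generic. The weight of $\pi_*\Trop(I)$ at $(\bu,\eta)$ is $\sum[\Gamma_\w:\Gamma_{(\bu,\eta)}]\,m_I(\w)$, summed over the points $\w$ above $(\bu,\eta)$.
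The primitive normal vector to the corner locus at this point has last coordinate $\pm[\Gamma_{(\bu,\eta)}:\Gamma_\bu]$.
So the slope of $h_1+h_2$ in the last variable drops there by $\sum[\Gamma_\w:\Gamma_\bu]\,m_I(\w)$.
By Lemma \ref{fibre}, this is the number of roots of $F$ of valuation $\eta$.

By \eqref{roots}, the function $h_1+h_2-h_{\Delta(F)}$ is affine in $\eta$ for generic $\bu$, and hence for all $\bu$.
It is linear on the cone $\eta<\varepsilon\min u_i$, and therefore everywhere.
After adding a linear form to $h_1$, we have $h_1+h_2=h_{\Delta(F)}$.
Thus $\Delta(F)=P_1+P_2$, where each $P_i$ is a lattice polyhedron with recession cone $\R^{d+1}_{\ge0}$ and at least two vertices.
Translate $P_1$ so that the minimum of each coordinate on it is $0$, and translate $P_2$ by the opposite vector. Both become non-trivial Newton polyhedra.
\end{proof}

\section{Value-semigroups of irreducible algebroid varieties}
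From now on the ground field is $K$.

\subsection{Transversal parameters}
A {\it branch} of $A$ is a prime ideal $C$ with $\dim A/C=1$. The normalization of $A/C$ is a power series ring in one variable, whose valuation we denote by $\ord_C$.
A reduced algebroid curve has finite colength in its normalization. Hence, for distinct branches $C_1,\dots,C_s$:
\begin{equation}\label{conductor}
\text{if all $m_i\in\N$ are large, there is $f\in\m$ with $\ord_{C_i}(f)=m_i$ for all $i$.}
\end{equation}

\begin{Lemma}\label{transversal}
Let $x\in\m$ be a non-zero-divisor. There is a coordinate system $z_1,\dots,z_r$ of $K\ps{\x}$, consisting of non-zero-divisors of $A$, such that $(z_1,\dots,z_d)$ and $(x,z_2,\dots,z_d)$ are transversal systems of parameters.
\end{Lemma}
\begin{proof}
Take general linear forms $y_1,\dots,y_r$. Then $y_1,\dots,y_d$ is a system of parameters. Put $R=K\ps{y_1,\dots,y_d}$.
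Each $L_j=\Frac A_j$ is separable over $\Frac R$. Indeed, in characteristic $p$ we have $[L_j:L_j^p]=p^d$, so $\Omega_{L_j}$ has dimension $d$. It is spanned by the $dx_i$, and hence $dy_1,\dots,dy_d$ is a basis.

Choose $0\ne g\in R$ such that $A_{\rm red}[1/g]$ is \'etale over $R[1/g]$ and contains $1/x$. Choose $N_i\ge2$ with $g(y_1,y_1^{N_2},\dots,y_1^{N_d})\neq0$.
Put $z_i=y_i-y_1^{N_i}$ for $2\le i\le d$, and $z_i=y_i$ otherwise. Then $g$ lies in no minimal prime of $\langle z_2,\dots,z_d\rangle A$, which proves the assertion.
\end{proof}

For the rest of this section, $A$ is a domain with fraction field $L$, $d\ge2$, and $\z$ is transversal. Put $R=K\ps{\z}$ and $\q=\langle z_2,\dots,z_d\rangle\subset R$.
Let $C_1,\dots,C_s$ be the branches over $\q$. Write $K((t_i))$ for the fraction field of $A/C_i$, and set $e_i=\ord_{C_i}(z_1)$.
Each $A_{C_i}$ is regular with regular parameters $z_2,\dots,z_d$. So $A_\q$ is free over $R_\q$, with fibre $\prod K((t_i))$, and
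\begin{equation}\label{degree}
[L:\Frac R]=e_1+\dots+e_s .
\end{equation}

\begin{Definition}
For $0\ne f\in A$, take the initial form of $f$ in the associated graded ring $K((t_i))[z_2,\dots,z_d]$ of $A_{C_i}$. Let $a_i(f)$ be its degree, and $b_i(f)\in\Z$ the least $t_i$-order of its coefficients.
The {\it value-semigroup} of $A$ with respect to $\z$ is
\[
\Semi(A;\z)=\{(b_1(f),\dots,b_s(f))\mid 0\ne f\in\m\}\subset\Z^s .
\]
\end{Definition}

Define $a$ and $b$ on $R$ in the same way, using $\q$. The pairs $(a_i,b_i/e_i)$, ordered lexicographically, define distinct valuations of $L$. They extend the valuation $(a,b)$, with ramification indices $e_i$.
By \eqref{degree} and the fundamental inequality, they are all the extensions, and their local degrees are the $e_i$. Hence:
\begin{equation}\label{lexroots}
\text{the roots of $F_{\z,f}$ have the values $(a_i(f),b_i(f)/e_i)$, taken $e_i$ times.}
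\end{equation}
For the same reason, the norm $\mathrm N:L\to\Frac R$ satisfies
\begin{equation}\label{norm}
b(\mathrm N(f))=b_1(f)+\dots+b_s(f)\qquad(f\in L^\times).
\end{equation}

\subsection{The half-space theorem}
By \eqref{norm}, the value-semigroup lies in the half-space $\sum b_i\ge0$. It nearly fills this half-space.

\begin{Theorem}\label{half}
There is $c\in\N$ such that $\Semi(A;\z)$ contains every $\bb\in\Z^s$ with $b_1+\dots+b_s\ge c$.
\end{Theorem}

We first pass to a generic surface section. Put $\lambda_i=z_i/z_2$ for $3\le i\le d$, and let $R'$ be the localization of $R[\lambda]=R[\lambda_3,\dots,\lambda_d]$ at $\langle z_1,z_2\rangle$.
This is an excellent regular local ring of dimension two, with residue field $K(\lambda)$.
Let $B$ and $B'$ be the integral closures of $R$ and $R'$ in $L$. They are finite over $R$ and $R'$ respectively.
The next lemma is a variant of Chow's local Bertini theorem \cite{Chow}.

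\begin{Lemma}\label{generic}
The ring $B'$ is local, and its completion is a domain. The ring $O=B'/z_2B'$ is reduced, with total ring of fractions $\prod K((t_i))(\lambda)$.
\end{Lemma}
\begin{proof}
Let $B_0=B\otimes_RR'$. The ring $B_0[1/z_2]$ is a localization of $B$, so it is normal.
Since $B_\q=A_\q$, the localization of $B_0$ at the prime $z_2R'$ is free over the discrete valuation ring $R'_{z_2R'}$, with fibre $\prod K((t_i))(\lambda)$. So it is normal too.
Hence $B_0\to B'$ is an isomorphism over the punctured spectrum of $R'$. As $B'$ is normal, $O$ has no embedded primes, and the assertion on $O$ follows.

Let $D$ be the localization of $B[T_3,\dots,T_d]$ at the extension of the maximal ideal of $B$. It is excellent and normal of dimension $d$, so $\widehat D$ is a domain.
Moreover $B_0=D/\langle z_i-T_iz_2\mid3\le i\le d\rangle$.
Grothendieck's connectedness theorem (\cite{SGA} XIII 2.1) says that the quotient of a complete local domain of dimension $d$ by at most $d-2$ non-units has connected punctured spectrum.
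So the non-closed points of $\Spec\widehat{B_0}$ form a connected set, and the same holds for $\Spec\widehat{B'}$.
But $\widehat{B'}$ is a product of two-dimensional local rings, one for each maximal ideal of $B'$. Thus $B'$ is local. Its completion is normal by excellence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
By Lemma \ref{generic}, the divisor of $z_2$ on $B'$ is $P_1+\dots+P_s$, where $P_i$ is the centre of $a_i$.
The normalization $\overline O$ of $O$ is the product of the rings of the Gauss valuations $\ord_{t_i}$ on $K((t_i))(\lambda)$.
Let $\delta$ be the length of $\overline O/O$ over the discrete valuation ring $R'/z_2R'$. Choose $\gamma$ with $(t_1^\gamma,\dots,t_s^\gamma)\overline O\subset O$.

For $\ba=(\alpha_1,\dots,\alpha_s)\in\Z^s$, let
\[
M_\ba=\{f\in L^\times\mid\dv_{B'}(f)\ge\textstyle\sum\alpha_iP_i\}\cup\{0\}.
\]
This module is reflexive, and hence free over $R'$. The map
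\[
\rho:M_\ba\to\textstyle\prod K((t_i))(\lambda),\qquad f\mapsto(f/z_2^{\alpha_i}\bmod P_i)_i
\]
has kernel $z_2M_\ba$, and its image $N_\ba$ is a fractional ideal of $O$.
Let $\mu_i(\ba)$ be the least value of $\ord_{t_i}$ on $N_\ba$, and put $\mu=(\mu_1,\dots,\mu_s)$.

{\it Step 1. We have $0\le\sum_i\mu_i(\ba)\le\delta$ for all $\ba$.}
As $K$ is infinite, some $f\in M_\ba$ attains all $s$ minima. Then $b_i(f)=\mu_i(\ba)$, and $\rho(f)O\subset N_\ba\subset\rho(f)\overline O$.
Let $g\in R'$ be the determinant of $f:B'\to M_\ba$ in some bases.
Reducing modulo $z_2$, we see that $b(g)$ is the length of $N_\ba/\rho(f)O$, which lies between $0$ and $\delta$.
Since $M_\ba[1/z_2]=B'[1/z_2]$, the quotient $g/\mathrm N(f)$ is a unit of $R'$ times a power of $z_2$. So $b(g)=\sum\mu_i(\ba)$ by \eqref{norm}.

{\it Step 2. The map $\mu$ is close to an additive map.}
Since $N_\ba N_{\ba'}\subset N_{\ba+\ba'}$, the entries of $\mu(\ba)+\mu(\ba')-\mu(\ba+\ba')$ are non-negative. By Step 1, they are at most $2\delta$.
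As in \cite{Hy}, the limit $\overline\mu(\ba)=\lim2^{-m}\mu(2^m\ba)$ therefore exists and is additive, and $0\le\mu_i-\overline\mu_i\le2\delta$.
By Step 1, $\overline\mu$ takes values in the hyperplane $H=\{\bb\in\R^s\mid\sum b_i=0\}$.

{\it Step 3. The group $\overline\mu(\Z^s)$ spans $H$.}
Let $\be_i$ be the $i$-th unit vector, so that $M_{m\be_i}$ is the symbolic power $P_i^{(m)}$.
The symbolic powers of a prime of the domain $\widehat{B'}$ over $P_i$ have zero intersection.
By Chevalley's lemma \cite{Che}, $P_i^{(m)}$ therefore lies in any given power of the maximal ideal when $m$ is large.
For $j\ne i$ this gives $\mu_j(m\be_i)\to\infty$, and so $\overline\mu_j(\be_i)>0$.

Suppose that $(\theta_j)\in\R^s$ is orthogonal to $\overline\mu(\Z^s)$, and let $\theta_i$ be its least entry. Then $\sum_{j\ne i}(\theta_j-\theta_i)\overline\mu_j(\be_i)=0$, so all $\theta_j$ are equal. This proves the claim.

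{\it Step 4. Conclusion.}
By Step 3, every point of $H$ is within a fixed distance of $\overline\mu(\Z^s)$. So if $\sum b_i$ exceeds a suitable constant, there is $\ba$ with $b_i\ge\mu_i(\ba)+\gamma$ for all $i$.
Then $(t_i^{b_i})_i\in N_\ba$, and some $f\in M_\ba$ has $b_i(f)=b_i$ for all $i$.
Multiplying $f$ by a power of $z_2$ and a unit of $R'$ does not change these values, and brings $f$ into $B$.
Finally, multiply by a fixed $0\ne f_0\in\m$ with $f_0B\subset\m$. This shifts $\bb$ by a fixed vector.
\end{proof}

\section{Irreducibility criterion for algebroid varieties}
For $d\ge2$, let $\varpi:\R^{d+1}\to\R^3$ be the map which adds up the exponents of $z_2,\dots,z_d$ and keeps those of $z_1$ and $y$.

\begin{Proposition}\label{certificate}
Let $A$ be a domain and $\z$ transversal. There is $0\ne f\in\m$ such that $\Delta(F_{\z,f})$ is indecomposable. If $d\ge2$, one can also require that $\varpi(\Delta(F_{\z,f}))$ be indecomposable.
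\end{Proposition}
\begin{proof}
If $d=1$, use \eqref{conductor} to choose $f$ whose order is prime to that of $z_1$. The Newton polygon has one compact edge, and this edge is primitive.

Let $d\ge2$. Enlarge the constant $c$ of Theorem \ref{half} so that it is positive and prime to $e_1$. Put
\[
b_i=2ce_1e_i\quad(i\ge2),\qquad b_1=c-b_2-\dots-b_s,
\]
and take $f\in\m$ with $b_i(f)=b_i$ for all $i$. Note that $\gcd(b_1,e_1)=1$.
Let $\Delta=\varpi(\Delta(F_{\z,f}))$.
When $u_2/u_1$ is large, each non-zero coefficient $g$ of $F_{\z,f}$ has order $b(g)u_1+a(g)u_2$ for the weight $(u_1,u_2,\dots,u_2)$. So \eqref{lexroots} gives, for $u_2/u_1$ large,
\[
h_\Delta(u_1,u_2,\eta)=\sum e_i\min\{\eta,\phi_i\},\qquad\phi_i=\frac{b_i}{e_i}u_1+a_i(f)u_2 .
\]
The function $\phi_1$ differs from the others, since $b_1/e_1\le c<b_i/e_i$ for $i\ge2$.

Suppose that $\Delta=P+Q$. Apply Lemma \ref{summand}, grouping equal $\phi_i$ together. We get $h_P=\sum m_i\min\{\eta,\phi_i\}$ for $u_2/u_1$ large, with $0\le m_i\le e_i$ and $m_1b_1/e_1\in\Z$.
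Thus $m_1$ is $0$ or $e_1$. After exchanging $P$ and $Q$ if necessary, $m_1=0$.
For large $\eta$, the coefficients of $u_1$ in $h_P$ and $h_Q$ are non-negative, and their sum is $\sum b_i=c$.
So $\sum_{i\ge2}m_ib_i/e_i\le c$, which forces $m_i=0$ for all $i$. Hence $P$ is trivial, and $\Delta$ is indecomposable.
As $\varpi$ preserves sums and non-triviality, $\Delta(F_{\z,f})$ is indecomposable too.
\end{proof}

\begin{Theorem}\label{criterion}
Conditions $(1)$, $(2)$ and $(3)$ of Theorem \ref{A} are equivalent. If they hold, then after a change of coordinates in $K\ps{\x}$ there is $f$ such that $\Trop(\langle I,x_{r+1}-f\rangle)$ is indecomposable.
\end{Theorem}
\begin{proof}
The ideals $I$ and $J$ have isomorphic quotient rings, so (2) implies (1) by Lemma \ref{additive}. Condition (3) implies (1) by Lemmas \ref{transversal} and \ref{easy}.

Assume (1). Proposition \ref{certificate} gives (3).
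By Lemma \ref{transversal}, there is a transversal system $(x_1,z_2,\dots,z_d)$. Choose $f$ for this system as in Proposition \ref{certificate}, and adjoin the $d$ elements $z_2,\dots,z_d,f$ as new variables. Proposition \ref{projection} gives (2).
In the coordinates of Lemma \ref{transversal}, the first $d$ variables are already transversal, and only $f$ has to be adjoined.
\end{proof}

\begin{Proposition}\label{sharp}
Let $q$ be a prime different from the characteristic. Let $I$ be the kernel of the map $K\ps{x_1,\dots,x_{d+1}}\to K\ps{s_1,\dots,s_d}$ given by
\[
x_i\mapsto s_i^q\quad(i\le d),\qquad x_{d+1}\mapsto s_1^q(1+s_1+\dots+s_d).
\]
If $J$ is obtained from this prime ideal by adjoining $m<d$ non-zero elements of $\m$ as variables, then all weights of $\Trop(J)$ are divisible by $q$. In particular, $\Trop(J)$ is decomposable.
\end{Proposition}
\begin{proof}
No non-trivial element of the Galois group $(\Z/q\Z)^d$ fixes $x_{d+1}$, so $\Frac A$ contains all $s_i$.
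Let $\w\in\T(J)$ have rank $d$. Choose $\Lambda$ with $\w\cdot\Lambda=\Gamma_\w$, and let $E$ be a residue field of $A_\w$.
By Lemma \ref{fibre} (2), $\w$ lies in the local tropical variety of the kernel of $A\to E$. This kernel therefore has dimension $d$, so it is zero.

Thus $s_i\in E$, $w_i=q\,v(s_i)$ for $i\le d$, and $w_{d+1}=w_1$.
The value group $\Gamma$ of $E$ is isomorphic to $\Z^d$, and the image of $\Gamma_\w$ in $\Gamma/q\Gamma$ is generated by $m<d$ elements.
Hence $q$ divides $[\Gamma:\Gamma_\w]$. This ramification index divides $[E:\KK]$, because $\KK$ is complete.
As this holds for every $E$, the prime $q$ divides $\dim_\KK A_\w=m_J(\w)$.
\end{proof}

\begin{Example}
Let the characteristic be different from $2$, and let $I$ be generated by $x_3^2-(x_1^3-x_2^5)^2+x_2^{11}$.
Rond and Schober \cite{RS} gave this series as an irreducible one whose initial forms of degree two in $x_3$ all split.
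Take $\z=(x_1,x_2)$ and $f=x_3-x_1^3+x_2^5$. Then
\[
F_{\z,f}=y^2+2(x_1^3-x_2^5)y+x_2^{11}.
\]
On the two branches of $x_2=0$, the pair $(a_i(f),b_i(f))$ is $(11,-3)$ and $(0,3)$.
A non-trivial decomposition of $\Delta(F_{\z,f})$ would have a summand with the vertex $(-3,11,0)$. So $\Delta(F_{\z,f})$ is indecomposable.
\end{Example}

The following consequence, of the type studied by Flenner \cite{Fl}, is used in the next section.

\begin{Corollary}\label{bertini}
Let $A$ be a domain, $d\ge2$, and $\z$ transversal. For general $c_3,\dots,c_d\in K$, the ideal $\langle z_i-c_iz_2\mid 3\le i\le d\rangle$ of $A$ has prime radical.
\end{Corollary}
\begin{proof}
Let $\mathfrak r\subset\q$ be the ideal of $R$ with these generators, and take $f$ as in Proposition \ref{certificate}.
For general $c_i$, the reduction $\overline F$ of $F_{\z,f}$ modulo $\mathfrak r$ has Newton polyhedron $\varpi(\Delta(F_{\z,f}))$, because the coefficient at each vertex is a non-zero polynomial in the $c_i$.
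So the Weierstrass polynomial $\overline F$ is irreducible over $\Frac(R/\mathfrak r)$.
Since $A_\q$ is free over $R_\q$, it is the characteristic polynomial of $f$ on $A\otimes_R\Frac(R/\mathfrak r)$. This algebra is therefore a field.
Every minimal prime of $\mathfrak rA$ has dimension at least two, and so lies over $\mathfrak r$. Hence there is only one.
\end{proof}

\section{Hypersurface models of Eisenstein--Dumas type}
\subsection{Parameters with coprime ramification}
One can prove irreducibility by applying the argument of Dumas to several valuations which impose coprime conditions on the degree of a factor; see \cite{Bo} for polynomials over $\Z$.
We construct parameters for which two of the coordinate axes do this.

Below, $v:A\to[0,\infty]$ is a valuation which may have non-zero kernel. For an ideal $C$ we put $v(C)=\min_{g\in C}v(g)$.

\begin{Lemma}\label{near}
Let $C$ be a branch of $A$, $t\in\m\setminus C$, and $g\in A\setminus C$. There is $M_0$ such that
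\[
v(g)/v(t)=\ord_C(g)/\ord_C(t)
\]
for every $v$ with $0<v(t)<\infty$ and $v(C)\ge M_0\,v(t)$.
\end{Lemma}
\begin{proof}
Let $e=\ord_C(t)$ and $j=\ord_C(g)$. Choose $\alpha\in K^\times$ such that $g'=g^e-\alpha t^j$ has $\ord_C(g')>ej$.
For large $m$, the element $g'^m/t^{jm+1}$ lies in the conductor of $A/C$, so $g'^m\in t^{jm+1}A+C$.
With $M_0=jm+1$ we get $v(g')>j\,v(t)$, and hence $e\,v(g)=j\,v(t)$.
\end{proof}

Let $B$ be a normal algebroid variety of dimension two. It has a resolution $X\to\Spec B$ \cite{Li}. We may assume that the closed fibre is a curve. It is connected, and its components $E_1,\dots,E_m$ have a negative definite intersection matrix. Let $D_B$ be its determinant.
For distinct branches $Y,Y'$ with strict transforms $\widetilde Y,\widetilde Y'$, Mumford \cite{Mu} defines
\[
Y\cdot Y'=\widetilde Y\cdot(\widetilde Y'+\textstyle\sum r_iE_i),
\]
where the $r_i\in\Q$ make the second factor orthogonal to all $E_i$. The $r_i$ are positive. This pairing is symmetric and positive, and has values in $D_B^{-1}\Z$. It satisfies $Y\cdot\dv(g)=\ord_Y(g)$ if $Y$ does not occur in $\dv(g)$.

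\begin{Lemma}\label{divisible}
If a prime $q$ is invertible in $K$ and does not divide $D_B$, then the divisor class group of $B$ is $q$-divisible.
\end{Lemma}
\begin{proof}
The Kummer sequence embeds $\Pic X/q\Pic X$ in $H^2_{\text{\'et}}(X,\mu_q)$. By proper base change (\cite{Mi} VI.2), the latter is the cohomology of the closed fibre, namely $(\Z/q\Z)^m$. The embedding is given by the degrees on the $E_i$.
As $q\nmid D_B$, the classes of the $E_i$ generate $\Pic X/q\Pic X$. The class group of $B$ is $\Pic X/\sum\Z E_i$.
\end{proof}

\begin{Proposition}\label{coprime}
Let $A$ be a reduced algebroid variety of dimension $d\ge2$. There are a system of parameters $\z$ and coprime positive integers $N,q$ with the following properties.
\begin{enumerate}
\item Each $A_j$ has rank $Nq$ over $K\ps{\z}$.
\item $N$ divides $\ord_C(z_1)$ for each branch $C$ containing $z_2,z_3,\dots,z_d$.
\item $q$ divides $\ord_D(z_2)$ for each branch $D$ containing $z_1,z_3,\dots,z_d$.
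\end{enumerate}
\end{Proposition}
\begin{proof}
{\it Step 1. Reduction to a surface.}
Start with a transversal system; its first member will be replaced. Let $C_1,\dots,C_s$ be the branches containing $z_2,\dots,z_d$. The sets $S_j=\{i\mid C_i\supset\p_j\}$ are non-empty and form a partition of $\{1,\dots,s\}$.
By Corollary \ref{bertini}, we may assume that each $\p_j+\langle z_3,\dots,z_d\rangle$ has prime radical.

Let $A'=(A/\langle z_3,\dots,z_d\rangle)_{\rm red}$. Its normalization is $B=B_1\times\dots\times B_l$, where $B_j$ corresponds to $\p_j$. Each $A'_{C_i}$ is a discrete valuation ring with uniformizer $z_2$.
So we may regard the $C_i$ as branches of $B$, and $\dv(z_2)=\sum_{i\in S_j}C_i$ on $B_j$.
We construct $z_1$ in $A'$, and lift it to $A$ arbitrarily.

{\it Step 2. A function with prescribed divisor modulo $q$.}
Let $(c_i^0)\in\Z^s$ have the entries $(1-|S_j|,1,\dots,1)$ on each $S_j$. Consider the equations
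\begin{equation}\label{laplace}
\sum_{i'\in S_j\setminus\{i\}}(\alpha_{i'}-\alpha_i)\,C_i\cdot C_{i'}=m\,c_i^0\qquad(i\in S_j,\ 1\le j\le l).
\end{equation}
The left side defines a symmetric operator on $\Q^{S_j}$. Its kernel consists of the constant vectors, since all $C_i\cdot C_{i'}$ are positive. So its image consists of the vectors with sum zero.
Clearing denominators and adding a constant, we solve \eqref{laplace} in positive integers $m,\alpha_1,\dots,\alpha_s$.

Choose a prime $q$, invertible in $K$, which exceeds $s$, $m$, all $\alpha_i$, all $|D_{B_j}|$, and the number of generators of the $A'$-module $B$.
Obtain $(c_i)$ from $(c_i^0)$ by adding $q$ to the first entry of each $S_j$. Then $c_i>0$ and $\sum_{i\in S_j}c_i=q$.

By Lemma \ref{divisible}, some unit $g$ of the total ring of fractions of $B$ satisfies $\dv(g)\equiv\sum\alpha_iC_i$ modulo $q$. Multiplying by a $q$-th power, we may assume that $gB\subset A'$.
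Write $\dv(g)=\sum_{Y\in\mathcal Y}\alpha_YY$ with all $\alpha_Y>0$. Then $\mathcal Y$ contains every $C_i$, and
\begin{equation}\label{alpha}
q\nmid\alpha_{C_i},\qquad q\mid\alpha_Y\ \text{ for the other }Y\in\mathcal Y .
\end{equation}
Choose a uniformizer $\pi_Y$ of $B_Y$, with $\pi_{C_i}=z_2$, and put $\beta_Y=\ord_Y(g/\pi_Y^{\alpha_Y})$.
Computing $\beta_{C_i}$ by Mumford's pairing, whose denominators are prime to $q$, we obtain from \eqref{laplace}
\[
\beta_{C_i}\equiv m\,c_i\pmod q .
\]

{\it Step 3. The choice of $z_1$.}
Let $m'\equiv m\pmod q$ be large. There is $t\in A'$, lying in no $Y\in\mathcal Y$, such that
\begin{equation}\label{choice}
\ord_{C_i}(t)=m'c_i,\qquad\ord_Y(t)\not\equiv\beta_Y\pmod q\ \text{ for the other }Y\in\mathcal Y .
\end{equation}
Indeed, the other $Y$ lie over branches $\overline Y$ of $A'$ different from the $C_i$. On $A'$ we have $\ord_Y=n_Y\ord_{\overline Y}$, where $n_Y$ is the degree of the residue field extension.
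For fixed $\overline Y$, the sum of the $n_Y$ is at most the number of generators of $B$, which is less than $q$.
So \eqref{choice} excludes fewer than $q$ residue classes for $\ord_{\overline Y}(t)$, and \eqref{conductor} provides $t$.

Take a large $M\equiv1\pmod q$, and put
\[
z_1=g+t^M,\qquad N=m'M .
\]
Then $\gcd(N,q)=1$ and $\ord_{C_i}(z_1)=Nc_i$. So $\z$ is a transversal system of parameters and (2) holds. Property (1) follows from \eqref{degree}.

{\it Step 4. Proof of $(3)$.}
Let $D$ be a branch of $A'$ containing $z_1$. If $g\in D$, then $t\in D$ and $D$ lies under some $Y\in\mathcal Y$, contrary to the choice of $t$. So $g,t\notin D$.
As $g$ lies in the conductor, we may regard $D$ as a branch of some $B_j$, with the same function $\ord_D$. We have $\ord_D(g)=M\ord_D(t)$.

By normality, $gB_j$ contains the product of the ideals $Y^{\alpha_Y}$ over the $Y\in\mathcal Y$ belonging to $B_j$. Hence one of these $Y$ satisfies
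\[
\ord_D(Y)\ge\frac{M}{\sum_{Y'\in\mathcal Y}\alpha_{Y'}}\,\ord_D(t).
\]
Put $\rho=\ord_D(t)/\ord_Y(t)$. Apply Lemma \ref{near} in $B_j$ to numerators and denominators. It shows that $\ord_D=\rho\ord_Y$ on any finite set of units of $B_Y$ fixed before $M$, provided that $M$ is large.
We use this for $g/\pi_Y^{\alpha_Y}$, for an element with $\ord_Y=1$, and for $z_2$ when $Y$ is not one of the $C_i$.
The second of these shows that $\rho$ is an integer. The first gives $M\rho\ord_Y(t)=\alpha_Y\ord_D(\pi_Y)+\rho\beta_Y$, and so
\[
\alpha_Y\ord_D(\pi_Y)\equiv\rho\,(\ord_Y(t)-\beta_Y)\pmod q .
\]
If $Y=C_i$, the right side vanishes and $\pi_Y=z_2$. Then $q\mid\ord_D(z_2)$ by \eqref{alpha}.
Otherwise the left side vanishes by \eqref{alpha}. Then $q\mid\rho$ by \eqref{choice}, and $q$ divides $\ord_D(z_2)=\rho\ord_Y(z_2)$.
\end{proof}

\subsection{Pyramids and prime decomposition}
\begin{Theorem}\label{dumas}
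Let $A=K\ps{\x}/I$ be an algebroid variety of dimension $d$.
\begin{enumerate}
\item If $d\ge2$, then $I$ is prime if and only if there are a system of parameters $\z$, an element $f\in\m$, and positive integers $n,a,b$ with $\gcd(n,a,b)=1$, such that
\[
\Delta(F_{\z,f})=\Delta\bigl(y^n+z_1^a+z_2^b+(z_1z_2)^n+z_3^n+\dots+z_d^n\bigr).
\]
In this case $A$ is a finite birational extension of $K\ps{\z,y}/\langle F_{\z,f}\rangle$.
\item There are $\z$ and $f$ such that the summands of $\Delta(F_{\z,f})$ are exactly the polyhedra $\sum k_j\Delta(F_j)$ with integers $0\le k_j\le\ell_j$, and these polyhedra are pairwise distinct.
\end{enumerate}
\end{Theorem}
\begin{proof}
The polyhedron in (1) has $h_\Delta=n\min\{\eta,\phi\}$, where
\begin{equation}\label{phi}
\phi(\bu)=\min\{au_1/n,\ bu_2/n,\ \psi(\bu)\},\qquad\psi(\bu)=\min\{u_1+u_2,u_3,\dots,u_d\}.
\end{equation}
Each of $au_1/n$ and $bu_2/n$ equals $\phi$ on an open cone. So if $\gcd(n,a,b)=1$, an integer multiple $m\phi$ has integer coefficients only when $n\mid m$.
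By Lemma \ref{summand} the polyhedron is indecomposable, and by Lemma \ref{easy} the ideal $I$ is prime. Also $F_{\z,f}$ is irreducible, so $f$ generates $\Frac A$ over $\Frac K\ps{\z}$.

Now let $A$ be arbitrary, with $d\ge2$. We construct elements of $A_{\rm red}$ and lift them to $A$. Take $\z,N,q$ as in Proposition \ref{coprime}, and put $n=Nq$.
Let $\alpha=m+1/N$ and $\beta=m+1/q$, where $m$ is a large integer. By \eqref{conductor}, there are $g_1,g_2\in\m$ with
\[
\ord_C(g_1)=\alpha\ord_C(z_1),\qquad\ord_D(g_2)=\beta\ord_D(z_2)
\]
for all branches $C$ and $D$ as in that proposition. For a large integer $M$, put
\[
f=z_1^Mg_1+z_2^Mg_2+z_1z_2+z_3+\dots+z_d,\qquad a=n(M+\alpha),\quad b=n(M+\beta).
\]
Then $\gcd(n,a)=q$ and $\gcd(n,b)=N$, so $\gcd(n,a,b)=1$. Define $\phi$ by \eqref{phi}.

Let $\bu$ be generic, and let $v$ be an extension of $\ord_\bu$ to some $\Frac A_j$. We claim that $v(f)=\phi(\bu)$.
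The ideal $\langle z_2,\dots,z_d\rangle$ contains a power of the product of the branches $C$. So if all $u_i/u_1$ with $i\neq1$ are large, then $v(C)/v(z_1)$ is large for some $C$.
By Lemma \ref{near}, there is a constant $c$, independent of $M$, $\bu$ and $v$, such that $v(g_1)=\alpha u_1$ whenever $u_i\ge cu_1$ for all $i\neq1$.
In that case $v(z_1^Mg_1)=au_1/n$. In the remaining case $\psi(\bu)<(c+1)u_1$, so both $v(z_1^Mg_1)$ and $au_1/n$ exceed $\psi(\bu)$ once $M\ge c+1$.
The same reasoning applies to $z_2^Mg_2$.
Since $\bu$ is generic, exactly one term of $f$ has the least value, and this value is $\phi(\bu)$. This proves the claim.

By \eqref{roots} and continuity, $h_{\Delta(F_j)}=n\min\{\eta,\phi\}$ for every $j$. When $I$ is prime, this completes the proof of (1).

For (2), choose a non-zero non-unit $g\in K\ps{\z}$ with $g\prod A_j\subset A_{\rm red}$. Replace $f$ by an element of $A$ whose image in $A_j$ is $g^jf$ for each $j$. Then
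\[
h_{\Delta(F_j)}=n\min\{\eta,\phi_j\},\qquad\phi_j(\bu)=\phi(\bu)+j\ord_\bu(g),
\]
and $\phi_1<\dots<\phi_l$ on $\R_+^d$.
By Lemma \ref{summand}, a summand $P$ of $\Delta(F_{\z,f})$ has $h_P=\sum m_j\min\{\eta,\phi_j\}$, where $0\le m_j\le n\ell_j$ and $m_j\phi_j$ has integer coefficients.
Then $m_j\phi$ has integer coefficients, so $n\mid m_j$. Hence $P=\sum(m_j/n)\Delta(F_j)$. The $m_j$ are determined by $P$, which proves (2) for $d\ge2$.

If $d=1$, take any parameter $z_1$, and let $n_j=\ord_{\p_j}(z_1)$. By \eqref{conductor}, choose $f$ such that each $b_j=\ord_{\p_j}(f)$ is prime to $n_j$ and the ratios $b_j/n_j$ increase strictly with $j$.
The same argument applies with $\phi_j=b_ju_1/n_j$.
\end{proof}

\begin{Example}
Let $A=K\ps{x_1,x_2,x_3}/\langle x_1x_2-x_3^2\rangle$, $z_1=x_1x_3+(x_1+x_2)^3$ and $z_2=x_3$.
The curve $z_2=0$ has two branches, and $z_1$ has order $3$ on both. The curve $z_1=0$ has two branches, on which $\x$ has orders $(1,3,2)$ and $(5,3,4)$.
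So these parameters have the properties in Proposition \ref{coprime}, with $N=3$ and $q=2$. Neither curve is irreducible, but together they show that $A$ is.
\end{Example}

\begin{Remark}
The polyhedron in Theorem \ref{dumas} (1) has at most two compact facets.
Without the term $(z_1z_2)^n$ it would have only one, and the corresponding initial form would be irreducible. Then $A$ would have an $\m$-primary ideal with a single Rees valuation.
Cutkosky \cite{Cu} showed that a complete normal local domain of dimension two need not have such an ideal. This is why we use two coprime conditions where one suffices for curves.
\end{Remark}

\end{document}
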